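\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HHH}{{\mathbb H}^3}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\SL}{{\rm SL}_2({\mathbb C})}
\newcommand{\PSL}{{\rm PSL}_2({\mathbb C})}
\newcommand{\Pix}{{\mathcal P}}
\newcommand{\Ray}{{\mathcal R}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Running Time Bounds for Limit Sets of Kleinian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Some Julia sets can be drawn in polynomial time, and others require an
arbitrarily long time. We answer the corresponding question for finitely
generated Kleinian groups. The limit set can be drawn in polynomial time if
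every degenerate end of the quotient manifold is free of cusps and has
injectivity radius bounded below. This includes all geometrically finite
groups, and many groups whose limit sets are nowhere dense sets of Hausdorff
dimension two. On the other hand, the limit set of a generic group in a Bers
boundary cannot be drawn within any prescribed time. For a computable time
bound there is also such an example with two computable generators.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the time needed to draw the limit set of a finitely
generated Kleinian group whose generators are available to any desired
precision. We show that a pixel of size $2^{-n}$ can be colored correctly in
time polynomial in $n$ when the degenerate ends of the quotient manifold are
thick. We also show that no bound of any kind holds without this hypothesis.
Here a degenerate end is \emph{thick} if its cross-section is a closed surface
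and the injectivity radius is bounded away from zero on a neighborhood of it.

The upper bound rests on tameness \cite{agol,cg} and on Canary's Filling
Theorem \cite{canary2}. Together they show that through every point of a thick
end pass loops of bounded length which generate the fundamental group of the
end. The lower bound rests on the limits of iterated Dehn twists studied by
Kerckhoff and Thurston \cite{kt}. Our main results are:

\begin{theorem}\label{upper}
Let $\Gamma$ be a finitely generated, torsion-free, nonelementary Kleinian
group. If every degenerate end of $\HHH/\Gamma$ is thick, then the limit set of
$\Gamma$ is computable in polynomial time.
\end{theorem}

\begin{theorem}\label{lower}
Let $T:\NN\to\NN$ be any function.
\begin{enumerate}
\item The boundary of any Bers slice of a closed surface contains a dense
$G_\delta$ set of groups without parabolics for which every machine computing
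the limit set has running time greater than $T(n)$ for infinitely many $n$.
\item If $T$ is computable, then there is a computable number $\mu\in\CC$ such
that $z\mapsto z+2$ and $z\mapsto\mu+1/z$ generate a Kleinian group whose limit
set obeys the same lower bound.
\end{enumerate}
\end{theorem}

Theorem \ref{upper} applies in particular to every geometrically finite group,
and to every group whose quotient has positive injectivity radius. The ends are
allowed to be compressible. The limit sets in Theorem \ref{lower} are
computable, as every limit set of a finitely generated Kleinian group is
(Lemma \ref{computable}).

The question comes from complex dynamics. Braverman and Yampolsky \cite{by}
found Julia sets which are not computable, and with Binder \cite{bby} they found
computable ones of arbitrarily high complexity. Polynomial time algorithms are
known for hyperbolic Julia sets \cite{brav1,rett}, for parabolic ones
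\cite{brav2}, and for the Feigenbaum Julia set \cite{dy}. Kleinian limit sets
are usually drawn by enumerating words in the generators, sometimes with the
help of an automatic structure \cite{mpr,msw}. We know of no earlier polynomial
time bound for a degenerate group with nonempty domain of discontinuity, and of
no earlier lower bound.

The two kinds of behavior are intermingled:

\begin{corollary}\label{dense}
The boundary of any Bers slice of a closed surface contains a dense set of
groups whose limit sets have Hausdorff dimension two and are computable in
polynomial time.
\end{corollary}

The machine in Theorem \ref{upper} depends on the group. Some such dependence
is unavoidable:

\begin{corollary}\label{nonuniform}
No single machine computes the limit sets of all the groups in the boundary of
a Bers slice of a closed surface.
\end{corollary}

Section 2 fixes the model of computation and collects the geometric results we
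use. Theorem \ref{upper} is proved in \S 3 and Theorem \ref{lower} in \S 4. The
corollaries, and the cases left open, are in \S 5.

\section{Background Material}

Throughout, $\Gamma$ is a finitely generated, torsion-free, nonelementary
Kleinian group with limit set $\Lambda$ and domain of discontinuity $\Omega$.
Torsion can be removed by passing to a subgroup of finite index, which does not
change $\Lambda$. We write $CH$ for the convex hull of $\Lambda$ and $CH_r$ for
its closed $r$-neighborhood. We put $N=\HHH/\Gamma$ and $C(N)=CH/\Gamma$.

\subsection{The Model of Computation}

We use the model of \cite{by,bby}. Fix matrices in $\SL$ representing a finite
generating set of $\Gamma$. An \emph{oracle} answers the request $m$ with complex
numbers having $m+1$ binary places which differ from the entries of these
matrices by less than $2^{-m}$. Such a request costs $m$ steps.

Give $\hat\CC$ the spherical metric, and let
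\[
\Pix_n=\{p,\ 1/p\ :\ p\in 2^{-n-2}{\mathbb Z}[i],\ |p|\le 2\}.
\]
Every point of $\hat\CC$ is within $2^{-n-1}$ of $\Pix_n$. A Turing machine
\emph{computes} $\Lambda$ if, for every oracle, every $n$ and every
$p\in\Pix_n$, it halts with output $0$ or $1$, and the output is
\[
1\quad\text{if } d(p,\Lambda)\le 2^{-n},\qquad
0\quad\text{if } d(p,\Lambda)\ge 2^{1-n}.
\]
Its \emph{running time} at $n$ is the supremum of the number of steps over all
$p\in\Pix_n$ and all oracles. The machine may contain a finite amount of
information about $\Gamma$, such as a list of integers and of words in the
generators.

Computability itself is a quick consequence of the Ahlfors Finiteness Theorem.

\begin{lemma}\label{computable}
Some machine computes $\Lambda$.
\end{lemma}

\begin{proof}
By Ahlfors \cite{ahlfors2}, $\Omega/\Gamma$ has finite type, and each puncture
has a neighborhood which is the image of a round disk in $\Omega$ invariant under
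a parabolic element. Conjugate this element to $z\mapsto z+1$ by a matrix
computed from the oracle. The disk may then be taken to be
$\{\pm{\rm Im}\,z>c\}$ with $c$ rational. The rest of $\Omega/\Gamma$ is compact.
Hence $\Omega$ is the union of the translates of finitely many open disks which
can be computed from the oracle.

Let $\xi$ be a fixed point of a loxodromic element. Search simultaneously for
$\gamma\in\Gamma$ with $d(\gamma\xi,p)<2^{1-n}$, and for finitely many translates
of our disks which cover the closed disk of radius $2^{-n}$ about $p$. Since
$\Gamma\xi$ is dense in $\Lambda$, one of the searches ends. Output $1$ in the
first case and $0$ in the second.
\end{proof}

\subsection{Rays and the Convex Hull}

Let $o\in\HHH$ be the point whose visual metric is the spherical metric, and put
\[
r=d(o,CH)+1 .
\]
For $p\in\hat\CC$, let $y_j(p)$ be the point at distance $j\log2$ from $o$ on the
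ray $[o,p)$.

\begin{lemma}\label{visual}
\begin{enumerate}
\item If $d(p,\Lambda)\le2^{-m}$, then $y_j(p)\in CH_r$ for $0\le j\le m$.
\item If $y_m(p)\in CH_A$, then $d(p,\Lambda)\le 4e^A2^{-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\in\Lambda$ be nearest to $p$, and put $\theta=d(p,\xi)$. The ray
$[o,\xi)$ lies in $CH_{r-1}$. At time $t$ it is within $\theta\sinh t$ of the ray
$[o,p)$. This proves (1).

For (2), assume $\theta>0$ and put $\theta'=\min(\theta,\pi/2)$. The disk of
radius $\theta'$ about $p$ bounds an open half-space which misses $CH$. Its
boundary plane meets $[o,p)$ orthogonally at the time $s$ given by
$e^{-s}=\tan(\theta'/2)$. Thus $m\log2-s\le A$, and
$\theta\le2\theta'\le4e^{-s}\le4e^A2^{-m}$.
\end{proof}

\subsection{Ends of Hyperbolic Manifolds}

Let $N^0$ be the complement in $N$ of small, disjoint, open horoball
neighborhoods of the cusps. By the Tameness Theorem \cite{agol,cg} and the work
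of Bonahon \cite{bonahon} and Canary \cite{canary1}, $N^0$ has finitely many
ends. Each has a neighborhood homeomorphic to $S\times[0,\infty)$, with $S$ a
compact surface, and is either geometrically finite or (simply) degenerate. A
geometrically finite end has a neighborhood missing $C(N)$, and a degenerate end
has a neighborhood contained in $C(N)$. There are finitely many cusps.

\begin{theorem}[Filling Theorem, Canary \cite{canary2}]\label{filling}
A degenerate end with closed cross-section $S$ has a neighborhood
$U\cong S\times[0,\infty)$ with the following property. Every point of $U$
outside a compact set is in the image of a simplicial hyperbolic surface $S\to U$
which is homotopic in $U$ to $S\times\{0\}$.
\end{theorem}

All we need to know about a simplicial hyperbolic surface is that it is
$1$-Lipschitz for a hyperbolic cone metric on $S$ with cone angles at least
$2\pi$. By Ahlfors' version of the Schwarz Lemma \cite{ahlfors1}, it is then
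$1$-Lipschitz for the smooth hyperbolic metric in the same conformal class.

The \emph{depth} of $u\in U$ is $\delta(u)=d(u,\partial U)$. A \emph{level
surface} in $U$ is an embedded surface isotopic to $S\times\{1\}$.

\begin{lemma}\label{surfaces}
A thick end has arbitrarily small neighborhoods $U\cong S\times[0,\infty)$, with
smooth boundary, for which there are $\eta>0$ and $a>0$ as follows. For every
$u\in U$ of sufficiently large depth,
\begin{enumerate}
\item $u$ is in the image of a $1$-Lipschitz homotopy equivalence $Y\to U$, where
$Y$ is a closed hyperbolic surface with systole at least $\eta$, and
\item the ball $B(u,a)$ contains a level surface $S(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the neighborhood in Theorem \ref{filling}. A sufficiently short loop
based at depth at least $1$ lies in an embedded ball inside $U$, because the end
is thick. The set of points of depth at most $1$ is compact. So there is a lower
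bound $\eta$ for the lengths of loops which are essential in $U$, and (1) follows.

The surfaces $Y$ have fixed area and systole at least $\eta$, so their diameters
are bounded. Therefore (1) remains true when $U$ is replaced by
$S\times[t,\infty)$. By a theorem of Freedman, Hass and Scott \cite{fhs} (see also
\cite[\S2]{cm}), every neighborhood of the image of a homotopy equivalence from
$S$ to the interior of $U$ contains a level surface. This gives (2).
\end{proof}

\subsection{Boundaries of Slices}\label{slices}

Let $X$ be a closed hyperbolic surface, homeomorphic to $S$, and let $\mathcal B$
be its Bers slice \cite{bers}. A point $\phi$ of the compact set
$\overline{\mathcal B}$ determines a normalized univalent map $f_\phi$ of the
unit disk $\mathbb D$ and a discrete faithful representation $\rho_\phi$ of
$\pi_1(S)$, which we lift to $\SL$. Both vary continuously with $\phi$, and
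$f_\phi(\mathbb D)$ is an invariant component of the domain of discontinuity.
Write $\ell_\rho(\lambda)$ for the length of a measured lamination $\lambda$ in
the hyperbolic manifold defined by a discrete faithful representation $\rho$. We
use the following results.

\begin{enumerate}
\item[(S1)] The function $\ell_\rho(\lambda)$ is jointly continuous, and is
homogeneous in $\lambda$ (Brock \cite{brock1}).
\item[(S2)] If $\lambda$ and $\lambda'$ together fill $S$, then
$\ell_\rho(\lambda)+\ell_\rho(\lambda')$ is a proper function of the conjugacy
class of $\rho$ (Thurston \cite[\S6]{thurston}).
\item[(S3)] A minimal measured lamination has length zero exactly when its support
is a parabolic curve or an ending lamination. If $\lambda$ is minimal and filling,
then $\ell_{\rho_\phi}(\lambda)=0$ for some $\phi\in\partial\mathcal B$. Such a
group has no parabolics, and its domain of discontinuity is $f_\phi(\mathbb D)$
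(Thurston, Bonahon; see \cite{brock2}).
\item[(S4)] A \emph{maximal cusp} is a point of $\partial\mathcal B$ at which the
curves of a pants decomposition are parabolic. It is determined by the pants
decomposition (see \cite{brock2}), and maximal cusps are dense in
$\partial\mathcal B$ (McMullen \cite{mcmullen}).
\end{enumerate}

Now let $S$ be the once-punctured torus, and let $\rho_\mu$ send a basis of
$\pi_1(S)$ to $z\mapsto z+2$ and $z\mapsto\mu+1/z$. The Maskit slice $\mathcal M$
is a domain in the upper half of the $\mu$-plane \cite{ks}. For
$\mu\in\overline{\mathcal M}$ the representation $\rho_\mu$ is discrete and
faithful, and the lower half-plane $H^-$ is a component of its domain of
discontinuity.

\begin{enumerate}
\item[(S5)] Up to conjugacy, marked punctured torus groups are in bijection with
their pairs of end invariants, and depend continuously on them. The set
$\partial\mathcal M$ is a curve $\theta\mapsto\mu(\theta)$, $\theta\in\mathbb R$,
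where $\rho_{\mu(\theta)}$ has end invariants $(\infty,\theta)$. For irrational
$\theta$ the domain of discontinuity is the union of the translates of $H^-$
(Minsky \cite{minsky2}).
\item[(S6)] For rational $q$, the cusp $\mu(q)$ is the finite endpoint of a
component of the set where the word of slope $q$ has real trace of modulus greater
than $2$. The component is specified by an explicit vertical asymptote (Keen and
Series \cite{ks}).
\end{enumerate}

\section{The Thick Case}

We now prove Theorem \ref{upper}. The algorithm is easiest to understand for a
convex cocompact group, so we describe that case first.

\subsection{The Motivating Example}

For any $\Gamma$, it is enough to estimate the distance to $\Lambda$ up to a
constant factor. Define a \emph{coarse test} to be a procedure for which there is
a constant $A$ as follows. Given $m$ and $q\in\Pix_m$, it accepts whenever
$y_0(q),\dots,y_m(q)$ all lie in $CH_r$, and it accepts only if $y_m(q)\in CH_A$.

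\begin{lemma}\label{boost}
If there is a coarse test which runs in polynomial time, then $\Lambda$ is
computable in polynomial time.
\end{lemma}

\begin{proof}
Fix $k\ge4$ with $4e^A2^{-k}\le\frac14$. Given $p\in\Pix_n$, put $m=n+k$. List
points of $\Pix_m$, including all those within $\frac54 2^{-n}$ of $p$ and none
farther than $\frac32 2^{-n}$ from $p$. The list has bounded size. Output $1$ if
the coarse test accepts a point on the list, and $0$ otherwise.

If $d(p,\Lambda)\le2^{-n}$, then a point on the list is within $2^{-m}$ of
$\Lambda$, and it is accepted by Lemma \ref{visual}(1). If a point is accepted,
then Lemma \ref{visual}(2) gives
$d(p,\Lambda)\le(\frac32+\frac14)2^{-n}<2^{1-n}$.
\end{proof}

Suppose that $\Gamma$ is convex cocompact, so that $CH_r$ lies within some
distance $D$ of the orbit $\Gamma o$. Walk along the ray, and keep an element
$\gamma$ with $\gamma o$ within $D+1$ of the current point. As long as the ray is
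in $CH_r$, we can update $\gamma$ by multiplying it on the right by an element of
a fixed finite set. Reject if no such update is found. This is a coarse test
which uses $O(m)$ matrix multiplications.

In a degenerate end the ray travels far from $\Gamma o$. It may come back, and we
must then know where it has arrived. So instead of $\gamma$ we will keep a system
of short loops at the current point which generates the fundamental group of the
end. These loops are complicated words in the original generators, but each
system is obtained from the previous one by one of finitely many substitutions.

\subsection{The General Case}

\begin{proof}[Proof of Theorem \ref{upper}]
The proof has four parts. First we show that short generating systems exist in a
thick end and are related by finitely many automorphisms. Next we give a rule for
moving inside a cusp. We then combine these into a coarse test, and finally we
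estimate its running time.

Let $U$ be a neighborhood of a thick end as in Lemma \ref{surfaces}, and let
$\tilde U$ be its universal cover, with path metric $\tilde d$. Let
$\pi\cong\pi_1(S)$ be the deck group, and fix a finite generating set $\Sigma$ of
$\pi$. The inclusion of $U$ in $N$ lifts to a $1$-Lipschitz local isometry
$\dev:\tilde U\to\HHH$, equivariant under a homomorphism $\rho:\pi\to\Gamma$. We
do not assume that $\rho$ is injective. Pull the depth function back to
$\tilde U$. The open ball of radius $\delta(x)$ about $\dev(x)$ is simply
connected and projects into $U$, so it lifts to $\tilde U$. Hence
\begin{equation}\label{local}
\tilde d(x,x')<\delta(x)\quad\Longrightarrow\quad
d(\dev x,\dev x')=\tilde d(x,x').
\end{equation}
For $x\in\tilde U$ and $\alpha\in\Aut(\pi)$, put
\[
|\alpha|_x=\max_{s\in\Sigma}\tilde d(x,\alpha(s)x).
\]
This is a $2$-Lipschitz function of $x$. If $\iota_h$ denotes conjugation by
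$h\in\pi$, then $|\iota_h\alpha|_{hx}=|\alpha|_x$.

The next lemma is close to Minsky's compactness results for pleated surfaces in
incompressible ends \cite{minsky1}, and to the theory of product regions of
Biringer and Souto \cite{bs}. We give a direct proof.

\begin{lemma}\label{markings}
\begin{enumerate}
\item There is an integer $L$ such that for every $x\in\tilde U$, some
$\alpha\in\Aut(\pi)$ has $|\alpha|_x\le L$.
\item For every $R$ there is a finite set $F(R)\subset\Aut(\pi)$ such that if
$|\alpha|_x\le R$ and $|\alpha'|_x\le R$ for some $x\in\tilde U$, then
$\alpha^{-1}\alpha'\in F(R)$.
\item The group $\rho(\pi)$ is nonelementary.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x$ of bounded depth, (1) and (2) hold because $\pi$ acts properly and
cocompactly on such points. Note here that replacing $(x,\alpha,\alpha')$ by
$(hx,\iota_h\alpha,\iota_h\alpha')$ does not change $\alpha^{-1}\alpha'$.

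By Mumford's compactness theorem, the surfaces $Y$ in Lemma \ref{surfaces} are
uniformly bilipschitz to one fixed surface. So at each point of $Y$ there is an
isomorphism from $\pi$ to $\pi_1(Y)$ taking $\Sigma$ to loops of uniformly bounded
length. Mapping these loops into $U$ proves (1).

For (3), take $x$ with $\delta(x)>4L$, take $\alpha$ as in (1), and choose
$s,s'\in\Sigma$ which do not commute. The element $\alpha([s,s'])$ moves $x$ a
positive distance which is at most $4L$. By (\ref{local}), its image under $\rho$
is nontrivial. So $\rho(\pi)$ is a nonabelian torsion-free Kleinian group, and is
therefore nonelementary.

To prove (2) at large depth, we first locate the level surfaces $S(u)$ of Lemma
\ref{surfaces}. Call the side of $S(u)$ containing $\partial U$ its inner side.
\begin{enumerate}
\item[(i)] If $\delta(v)<\delta(u)-a$, then $v$ is on the inner side of $S(u)$,
since a shortest path from $v$ to $\partial U$ misses $S(u)$.
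\item[(ii)] If $\delta(v)>\delta(u)+2a$, then $v$ is on the outer side of $S(u)$.
Indeed, $S(u)$ is on the inner side of $S(v)$ by (i). So $S(v)$ is on the outer
side of $S(u)$, and so is the connected set $B(v,a)$, which misses $S(u)$.
\item[(iii)] For large $t$, the set $\{t\le\delta\le t+w\}$ has diameter at most
$2w+10a$. Indeed, choose $u$ of depth $t-3a$. By (ii), a shortest path from a point
of this set to $\partial U$ meets $S(u)$, and it does so within distance $w+4a$.
\end{enumerate}
Given $u$ of large depth, choose $u^\pm$ of depth $\delta(u)\pm(R+3a)$. By
Waldhausen \cite{waldhausen}, $S(u^-)$ and $S(u^+)$ bound a product region $W(u)$,
whose inclusion in $U$ is a homotopy equivalence. By (i)--(iii),
\[
\overline{B(u,R)}\subset W(u)\subset B(u,R'),
\]
where $R'$ does not depend on $u$.

Suppose that (2) fails. Then there are $x_j$ with $\delta(x_j)\to\infty$, and
$\alpha_j,\alpha_j'$ with $|\alpha_j|_{x_j},|\alpha'_j|_{x_j}\le R$, such that the
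automorphisms $\alpha_j^{-1}\alpha_j'$ are pairwise distinct. Let $u_j\in U$ be
the image of $x_j$, and use $x_j$ to identify $\pi_1(U,u_j)$ with $\pi$. The
injectivity radius at $u_j$ is bounded below. So a subsequence of $(N,u_j)$
converges geometrically to a pointed hyperbolic manifold $(N_\infty,u_\infty)$
\cite{ceg}. Thus there are a compact connected submanifold $Q\subset N_\infty$
and, for large $j$, $2$-bilipschitz embeddings $\psi_j:(Q,u_\infty)\to(U,u_j)$
whose images contain $B(u_j,R')$.

Represent $\alpha_j(s)$ and $\alpha_j'(s)$ by loops of length at most $R$, and pull
these back to $Q$. Only finitely many elements of $\pi_1(Q,u_\infty)$ are
represented by loops of length at most $2R$. After passing to a subsequence, the
loops pulled back represent elements $g_s$ and $g_s'$ which do not depend on $j$.

Fix one value of $j$, and write $\alpha_j'(s)$ as a word $w_s$ in the elements
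$\alpha_j(t)$, $t\in\Sigma$. This relation among loops holds in $\pi_1(W(u_j))$,
and $W(u_j)\subset\psi_j(Q)$. So $g'_s=w_s\bigl((g_t)_{t\in\Sigma}\bigr)$ in
$\pi_1(Q)$. Applying each of the maps $\psi_j$, we find that
$\alpha_j^{-1}\alpha_j'(s)=w_s(\Sigma)$ for all $j$ in the subsequence. This is a
contradiction.
\end{proof}

Choose disjoint neighborhoods $U_1,\dots,U_e$ of the degenerate ends as in Lemma
\ref{surfaces}, contained in $C(N)\cap N^0$. We attach the subscript $i$ to the
objects associated with $U_i$, and take one integer $L$ for all $i$. A point of
$\HHH$ has the depth of its projection if it projects into some $U_i$, and has
depth zero otherwise. Put $F_i=F_i(L+3)$. Since these sets are finite, there is
$\Delta>2$ such that
\begin{equation}\label{Delta}
|\alpha|_x\le L+3\ \text{ and }\ \beta\in F_i\quad\Longrightarrow\quad
|\alpha\beta|_x<\Delta-1 .
\end{equation}

Let $\xi_1,\dots,\xi_c$ represent the orbits of parabolic fixed points, and let
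$H_l$ be the horoball at $\xi_l$ which covers a component of $N-N^0$. Put
\[
\Ray=\{o\}\cup[o,\xi_1)\cup\dots\cup[o,\xi_c)\subset CH_r .
\]
In upper half-space coordinates with $\xi_l=\infty$, the stabilizer of $\xi_l$ is a
discrete group $\Pi_l\subset\CC$ of translations. For $w=(z,t)\in\HHH$, let
$P_l(w)$ be a translation by an element $\omega\in\Pi_l$ with
\[
|z-\omega|\le\dist(z,\Pi_l)+c_0 .
\]
We take the constant $c_0$ large enough that $\omega$ can be found by rounding
approximate coordinates of $z$ with respect to a basis of $\Pi_l$. In rank one we
first project $z$ to the line spanned by $\Pi_l$. Any such choice of $\omega$ is
allowed. These long jumps play the role of the long iterates in \cite{brav2}.

\begin{lemma}\label{cusps}
There is an integer $D$ such that:
\begin{enumerate}
\item if $w\in H_l\cap CH_r$, then $d(P_l(w)^{-1}w,\Ray)<D$;
\item if $w\in CH_r$ and $\delta(w)\le\Delta$, then $d(f^{-1}w,\Ray)<D$ for some
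$f\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of $C(N)\cap N^0$ of depth at most any given number is compact. In
particular $CH\cap\partial H_l$ is compact modulo $\Pi_l$. The vertical line over
any point of $\Lambda-\{\infty\}$ lies in $CH$. So $\Lambda-\{\infty\}$ is within
bounded distance of $\Pi_l$, and the same holds for its Euclidean convex hull. It
follows that $\dist(z,\Pi_l)\le c_1(1+t)$ for $(z,t)\in CH_r$, with $c_1$ constant.
Since $t$ is bounded below on $H_l$, the ratio $|z-\omega|/t$ is bounded on
$H_l\cap CH_r$. This proves (1).

For (2), the points which project into cusps are covered by (1). The remaining
points project into a compact subset of $N$.
\end{proof}

Let $\Ray^+$ be the closed $(D+2)$-neighborhood of $\Ray$. The set
$\Ray^+-\bigcup H_l$ is compact. We now fix the finite data used by the machine.

\begin{itemize}
\item Let $K_i\subset\tilde U_i$ be a compact set of points of depth at most
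$\Delta$ whose translates cover all such points. Let $B_i$ be the finite set of
$b\in\Aut(\pi_i)$ such that $|b|_x\le L+3$ for some $x\in K_i$.
\item By Lemma \ref{cusps}(2) and compactness, there is a finite set
$E\subset\Gamma$ with the following property. If $w\in CH_r$ has depth at most
$\Delta$, and lies in $\Ray^+-\bigcup H_l$ or in some $\dev_i(K_i)$, then
$d(f^{-1}w,\Ray)<D$ for some $f\in E$.
\item By Lemma \ref{markings}(1) and compactness, there is a finite list
$\mathcal E$ of quadruples $(i,f,x,b)$, with $f\in\Gamma$, $x\in\tilde U_i$ and
$|b|_x\le L$, such that every point of $\Ray^+$ of positive depth is within
$\frac14$ of one of the points $f\dev_i(x)$.
\end{itemize}

Fix $q\in\Pix_m$, and write $y_j=y_j(q)$. At each $y_j$ the machine holds a
\emph{state}. A \emph{central state} is an element $\gamma\in\Gamma$. An \emph{end
state} is a triple $(i,\gamma,\alpha)$ with $\gamma\in\Gamma$ and
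$\alpha\in\Aut(\pi_i)$. To an end state we associate the elements
\[
X_s=\gamma\,\rho_i(\alpha(s))\,\gamma^{-1},\qquad s\in\Sigma_i .
\]
To \emph{test} a quantity with thresholds $t_1<t_2$ means to compare an
approximation of it with $(t_1+t_2)/2$. The approximation is accurate enough that
the quantity passes if it is at most $t_1$, and fails if it exceeds $t_2$.

Start at $y_0=o$ with the central state $1$. To go from $y=y_j$ to $y'=y_{j+1}$,
form the following candidates.

\smallskip
\noindent\emph{From a central state $\gamma$:}
\begin{enumerate}
\item[(a)] the central states $\gamma f$ for $f\in E$, and
$\gamma P_l(\gamma^{-1}y')$ for $1\le l\le c$;
\item[(b)] the end states $(i,\gamma f,b)$ for $(i,f,x,b)\in\mathcal E$. For each,
test $d(\gamma f\dev_i(x),y')$ with thresholds $\frac14,\frac12$.
\end{enumerate}
\emph{From an end state $(i,\gamma,\alpha)$:}
\begin{enumerate}
\item[(c)] the central states $\gamma\rho_i(h)f$, where $f\in E$ and
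$\alpha=\iota_hb$ for some $b\in B_i$;
\item[(d)] the end states $(i,\gamma,\alpha\beta)$ for $\beta\in F_i$. For each,
test $\max_sd(y',X'_sy')$ with thresholds $L,L+1$, where the $X'_s$ are the
elements associated to the candidate.
\end{enumerate}
In (c) the element $h$ is determined by $b$, since $\pi_i$ has trivial center. So
the number of candidates is bounded. For each central candidate $\gamma'$, test
$d(\gamma'^{-1}y',\Ray)$ with thresholds $D,D+1$. If some central candidate passes,
move to it. Otherwise move to an end candidate which passes. If no candidate
passes, reject. Accept on reaching $y_m$.

\begin{lemma}\label{correct}
This procedure is a coarse test.
\end{lemma}

\begin{proof}
Suppose first that the machine holds a state at $y$. If the state is central, then
$y\in CH_{r+D+1}$. If it is an end state, then each $X_s$ moves $y$ by at most
$L+1$, whether the state arose from (b) or from (d). By Lemma \ref{markings}(3),
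the $X_s$ generate a nonelementary group. So one of them moves the point of $CH$
nearest to $y$ by at least the Margulis constant. The nearest point retraction to
$CH$ is equivariant, and outside $CH_t$ it divides lengths by at least $\cosh t$.
This bounds $d(y,CH)$ by a constant. So there is an $A$ such that acceptance
implies $y_m\in CH_A$.

Now suppose that all the $y_j$ lie in $CH_r$. Call an end state
$(i,\gamma,\alpha)$ \emph{genuine} at $y$ if there is $x\in\tilde U_i$ with
\[
y=\gamma\dev_i(x),\qquad \delta(x)\ge\Delta,\qquad |\alpha|_x\le L+1 .
\]
We show by induction that the machine does not reject, and that every end state it
holds is genuine. Recall that $d(y,y')=\log2<1$.

Let the state at $y$ be a central state $\gamma$, and put $w=\gamma^{-1}y'$. Then
$w\in\Ray^+\cap CH_r$. If $w$ lies in some $H_l$, or if $\delta(w)\le\Delta$, then
a candidate in (a) passes, by Lemma \ref{cusps}(1) or by the choice of $E$. So if
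no central candidate passes, then $\delta(y')>\Delta$. In that case a candidate in
(b) passes, by the choice of $\mathcal E$. Let $(i,\gamma f,b)$ be any candidate
which passes, coming from $(i,f,x,b)\in\mathcal E$. The segment from
$\gamma f\dev_i(x)$ to $y'$ has length at most $\frac12$. Its projection therefore
misses $\partial U_i$, and so lies in $U_i$. Lift it to $\tilde U_i$ starting at
$x$. The endpoint $x'$ satisfies $y'=\gamma f\dev_i(x')$ and $|b|_{x'}\le L+1$.
Hence the new state is genuine.

Next let the state at $y$ be a genuine end state $(i,\gamma,\alpha)$, with point
$x$. The segment $[y,y']$ lifts to a path from $x$ to a point $x'$ with
$y'=\gamma\dev_i(x')$. We have $\delta(x')>\Delta-1$ and $|\alpha|_{x'}\le L+3$.

If $\delta(x')\le\Delta$, write $x'=hx_0$ with $x_0\in K_i$. Then
$b=\iota_h^{-1}\alpha$ belongs to $B_i$, and $y'=\gamma\rho_i(h)\dev_i(x_0)$. By
the choice of $E$, a candidate in (c) passes.

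So if no central candidate passes, then $\delta(x')>\Delta$. By (\ref{Delta}) and
(\ref{local}), the quantity tested in (d) is exactly $|\alpha\beta|_{x'}$. By Lemma
\ref{markings}(1) and (2), it is at most $L$ for some $\beta\in F_i$. So some
candidate passes, and every candidate which passes is genuine.
\end{proof}

\begin{lemma}\label{time}
The procedure can be carried out in time polynomial in $m$.
\end{lemma}

\begin{proof}
Lift $\Gamma$ to $\SL$, which is possible by \cite{culler}. This amounts to fixing
finitely many signs. We store a central state as an approximation to the matrix
$\pm\gamma$. For an end state we store $i$, approximations to the matrices $X_s$,
and $\alpha$ as a word of length at most $m$ in our fixed finite sets of
automorphisms. The element $\gamma$ of an end state is not stored. The points
$f\dev_i(x)$ in $\mathcal E$ are needed only to a fixed accuracy, so rational
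approximations to them are built into the machine.

The candidates in (a) and (b) are found by rounding and by matrix multiplication.
The matrices $X'_s$ in (d) are fixed words in the $X_s$.

For (c), we first decide whether $\alpha b^{-1}$ is inner. By the
Dehn--Nielsen--Baer theorem, this is an instance of length $O(m)$ of the word
problem in the extended mapping class group. That group is automatic, so its word
problem is solvable in polynomial time (Mosher \cite{mosher}). If
$\alpha=\iota_hb$, put $g=\gamma\rho_i(h)$ and $Y_s=\rho_i(b(s))$. Then
\[
X_s=gY_sg^{-1},\qquad s\in\Sigma_i .
\]
The $Y_s$ generate a nonelementary group, so four fixed words in them form a basis
of the space of $2\times2$ matrices. Each matrix unit $e_{kl}$ is a linear
combination of these four words, with fixed coefficients which can be computed
from the oracle. The same expression in the $X_s$ equals $ge_{kl}g^{-1}$. Up to
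known signs, the entries of the matrices $ge_{kl}g^{-1}$ are all the products of
two entries of $g$. Some entry of $g$ has square of modulus at least $\frac12$. So
we can select an entry whose square has modulus at least $\frac14$, take a square
root, and divide. This recovers $\pm g$.

Next we bound the sizes of these matrices. For a state held at $y$ we have
$d(o,y)\le m$. In an end state each $X_s$ moves $y$ by at most $L+1$, so it moves
$o$ by $O(m)$. In a central state, $\gamma^{-1}y$ is within $D+1$ of a point
$v\in\Ray$. Each ray in $\Ray$ eventually goes straight out a cusp. So $d(o,v)$
exceeds the distance between the projections of $o$ and $v$ to $N$ by at most a
constant. Hence $d(o,v)=O(m)$ and $d(o,\gamma o)=O(m)$. Thus all the states, all
the translations $P_l(\gamma^{-1}y')$ and all the candidates have entries of size
$2^{O(m)}$.

It follows that one step consists of a bounded number of arithmetic operations and
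square roots on numbers of size $2^{O(m)}$, with denominators of modulus at least
$2^{-O(m)}$. One step therefore multiplies the error in the stored matrices by at
most $2^{O(m)}$. Working with $O(m^2)$ binary places keeps the error small enough
for every test and every rounding during the $m$ steps.
\end{proof}

Theorem \ref{upper} now follows from Lemmas \ref{boost}, \ref{correct} and
\ref{time}.
\end{proof}

\section{The Thin Case}

\begin{proof}[Proof of Theorem \ref{lower}]
A machine which halts quickly reads only a few digits of the generators. We will
show that near any cusp on the boundary of a slice there are groups which agree to
any given number of digits, but which disagree about one fixed pixel. Each of the
two possible colors of the pixel persists on an open set of groups, so the machines
can be defeated one after another. This way of defeating a machine is that of
Braverman and Yampolsky \cite{by} and of Binder, Braverman and Yampolsky
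\cite{bby}. The discontinuity we exploit is that of Kerckhoff and Thurston
\cite{kt}.

Let $Z$ be either $\partial\mathcal B$ or $\partial\mathcal M$, in the notation of
\S\ref{slices}. It is a complete metric space. For $z\in Z$, write $\Lambda_z$ and
$\Omega_z$ for the limit set and domain of discontinuity of $\rho_z(\pi_1(S))$.
Define $V_z\subset\Omega_z$ by
\[
V_\phi=f_\phi(\mathbb D)\quad\text{for }\phi\in\partial\mathcal B,\qquad
V_\mu=\bigcup_{g\in\pi_1(S)}\rho_\mu(g)H^-\quad\text{for }\mu\in\partial\mathcal M .
\]
For a fixed closed disk, the condition that it lie in $V_z$ is open in $z$. This
follows from Hurwitz's theorem in the first case, and by passing to a finite
subcover in the second. For a fixed open disk, the condition that it meet
$\Lambda_z$ is also open, because loxodromic fixed points are dense in $\Lambda_z$
and move continuously.

By a \emph{cusp} in $Z$ we mean a maximal cusp in the first case, and a point
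$\mu(q)$ with $q$ rational in the second. Cusps are dense in $Z$.

\begin{lemma}\label{twist}
Let $z_0$ be a cusp. There are an automorphism $\tau$ of $\pi_1(S)$, a set
$\Theta$, and for each $\theta\in\Theta$ a sequence $z_{\theta,k}\to z_0$ in $Z$,
such that:
\begin{enumerate}
\item $V_z=\Omega_z$ at each point $z=z_{\theta,k}$;
\item a subsequence of $\rho_{z_{\theta,k}}\circ\tau^k$ converges to a
representation $\sigma_\theta$ into $\PSL$;
\item there are uncountably many distinct $\sigma_\theta$.
\end{enumerate}
If $Z=\partial\mathcal B$, the groups at the points $z_{\theta,k}$ have no
parabolics.
\end{lemma}

\begin{proof}
Let $\mathbf c$ be the pants decomposition which is pinched at $z_0$. For
$z_0=\mu(q)$ this is the curve of slope $q$. Let $\tau$ represent the product of
the Dehn twists about the curves of $\mathbf c$. Choose $\tau$ to be the identity
on the fundamental group $G$ of one complementary pair of pants.

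Suppose $Z=\partial\mathcal B$. Let $\Theta$ be an uncountable set of minimal
filling measured laminations with distinct supports. By (S3), we can choose
$z_{\theta,k}\in Z$ at which $\tau^k\theta$ has length zero. These groups have no
parabolics and satisfy (1). The laminations $\frac1k\tau^k\theta$ converge to a
multicurve which gives positive weight to every curve of $\mathbf c$. By (S1),
$\mathbf c$ is parabolic at every accumulation point of the sequence
$z_{\theta,k}$. Hence $z_{\theta,k}\to z_0$ by (S4).

For the representations $\rho_{z_{\theta,k}}\circ\tau^k$, the length of $\theta$ is
zero and the length of $\mathbf c$ tends to zero. By (S2), a subsequence converges
up to conjugacy. By (S1) and (S3), the support of $\theta$ is an ending lamination
of the limit. A surface group has at most two ending laminations which fill $S$, so
uncountably many conjugacy classes occur as limits.

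Suppose instead that $Z=\partial\mathcal M$. Let $\Theta$ be the set of irrational
numbers, and put $z_{\theta,k}=\mu(\tau^k\theta)$. The slopes $\tau^k\theta$ and
$\tau^{-k}\infty$ both tend to $q$. By (S5), statement (1) holds and
$z_{\theta,k}\to z_0$. The representation $\rho_{z_{\theta,k}}\circ\tau^k$ has end
invariants $(\tau^{-k}\infty,\theta)$. So it converges up to conjugacy to the group
with end invariants $(q,\theta)$, and these limits are distinct.

In both cases, $\rho_{z_{\theta,k}}\circ\tau^k$ agrees with $\rho_{z_{\theta,k}}$ on
$G$. So its restriction to $G$ converges, without conjugation, to a nonelementary
representation. The conjugating elements are therefore bounded, and (2) holds along
a further subsequence.
\end{proof}

\begin{lemma}\label{pixel}
Let $z_0$ be a cusp. For every sufficiently large $n$ there is $p\in\Pix_n$ such
that $z_0$ is in the closure of each of the two open sets
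\[
O_1=\{z\in Z: d(p,\Lambda_z)<2^{-n}\},\qquad
O_0=\{z\in Z:\overline{B(p,2^{1-n})}\subset V_z\}.
\]
\end{lemma}

\begin{proof}
For each $\theta$, pass to a subsequence of the one in Lemma \ref{twist}(2) along
which $\Lambda_{z_{\theta,k}}$ converges in the Hausdorff topology, say to
$J_\theta$. This set is nonempty and misses $V_{z_0}$. It is invariant under the
images of both $\rho_{z_0}$ and $\sigma_\theta$.

Suppose that all the $J_\theta$ are equal to one set $J$. The stabilizer of $J$ is a
proper closed subgroup of $\PSL$ which contains the image of $\rho_{z_0}$. That
image is nonelementary. It preserves no circle, because its domain of
discontinuity has infinitely many components. Hence it is Zariski dense in $\PSL$,
viewed as a real algebraic group. The Lie algebra of the stabilizer is therefore a
proper ideal, and so is zero. Thus the stabilizer is discrete and countable. It
then receives only countably many homomorphisms from $\pi_1(S)$, contrary to Lemma
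\ref{twist}(3).

So there are $\theta$, $\theta'$ and a point $w\in J_\theta-J_{\theta'}$. Take any
$n$ with $d(w,J_{\theta'})>3\cdot2^{-n}$, and take $p\in\Pix_n$ within $2^{-n-1}$ of
$w$. For large $k$ in the respective subsequences, $z_{\theta,k}\in O_1$, and
$z_{\theta',k}\in O_0$ by Lemma \ref{twist}(1).
\end{proof}

\begin{lemma}\label{fool}
Let $M$ be a machine, let $n_0\in\NN$, and let $O\subset Z$ be nonempty and open.
There are a nonempty open set $O'\subset O$, an integer $n\ge n_0$, a point
$p\in\Pix_n$, and a list of answers to the requests $m\le T(n)$ which is valid for
every $z\in O'$, such that one of the following holds. Run on $(n,p)$ with these
answers, the machine $M$
\begin{enumerate}
\item does not halt with output $0$ or $1$ within $T(n)$ steps; or
\item outputs $1$ within $T(n)$ steps, and $O'\subset O_0$; or
\item outputs $0$ within $T(n)$ steps, and $O'\subset O_1$.
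\end{enumerate}
\end{lemma}

\begin{proof}
Choose a cusp $z_0\in O$, and then choose $n\ge n_0$ and $p$ by Lemma \ref{pixel}.
Fix valid answers at $z_0$ to the requests $m\le T(n)$. Validity is defined by
strict inequalities, so these answers are valid on a neighborhood $O''\subset O$ of
$z_0$. Run $M$ for $T(n)$ steps. According to the outcome, let $O'$ be $O''$,
$O''\cap O_0$ or $O''\cap O_1$.
\end{proof}

In cases (2) and (3), the output is wrong for every $z\in O'$. So if $z\in O'$ and
$M$ computes $\Lambda_z$, then case (1) holds, and the running time of $M$ at $n$
exceeds $T(n)$.

We now prove part (1) of the theorem. For fixed $M$ and $n_0$, the union of the sets
$O'$ given by Lemma \ref{fool} is open and dense in $\partial\mathcal B$. For each
nontrivial $g\in\pi_1(S)$, the set where $\rho_\phi(g)$ is loxodromic is open, and
it is dense by Lemma \ref{twist}. There are countably many sets of these two kinds.
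By Baire's theorem, their intersection is the required set.

For part (2), we make the construction effective on $\partial\mathcal M$. The
description of $\mu(q)$ in (S6) is semialgebraic over $\mathbb Q$. By the decision
procedure for real semialgebraic sets, $\mu(q)$ can be computed from $q$. So if an
open rational disk contains a cusp, we can verify this in finite time.

Enumerate the pairs $(M,n_0)$, and start with an open rational disk in $\CC$ which
contains a cusp. At each stage, search for a new open rational disk, together with
data $n\ge n_0$, $p$ and a list of answers, with the following properties.
\begin{itemize}
\item The new disk contains a cusp. Its closure lies in the old disk, and its radius
is at most half the old radius.
\item The answers are valid for every $\mu$ in the closure of the new disk.
\item If $M$ outputs $1$ within $T(n)$ steps, then there are finitely many words $g$
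such that the disks $\rho_\mu(g)H^-$ cover $\overline{B(p,2^{1-n})}$ for every such
$\mu$.
\item If $M$ outputs $0$ within $T(n)$ steps, then there is a word $g$ with
$d(\rho_\mu(g)\infty,p)<2^{-n}$ for every such $\mu$.
\end{itemize}
The function $T$ is computable. Once the words are given, these properties amount
to strict inequalities between computable functions on compact sets. So they can be
verified when they hold.

The search ends. Indeed, take a point of the set $O'$ in Lemma \ref{fool}. Suitable
words exist at that point, by compactness and because the orbit of the limit point
$\infty$ is dense in the limit set. The same words work on every sufficiently small
rational disk containing the point, and such a disk contains a cusp.

The disks shrink to a computable number $\mu\in\partial\mathcal M$. At each stage
we ensured that $M$ either gives a wrong output for $\Lambda_\mu$, or fails to
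answer within $T(n)$ steps for some $n\ge n_0$. This proves part (2).
\end{proof}

\section{Some Consequences}

We first derive the corollaries stated in the introduction.

\begin{proof}[Proof of Corollary \ref{dense}]
In the proof of Lemma \ref{twist}, take $\theta$ to be the attracting lamination of
a pseudo-Anosov map. Then each $\tau^k\theta$ is also such a lamination, so its
subsurface projections relative to $X$ are bounded. By Minsky's Bounded Geometry
Theorem \cite{minsky3}, the manifold at $z_{\theta,k}$ has positive injectivity
radius. Its limit set is computable in polynomial time by Theorem \ref{upper}. It
has Hausdorff dimension two because the group is finitely generated and
geometrically infinite (Bishop and Jones \cite{bj}). The points $z_{\theta,k}$
converge to the given maximal cusp, and maximal cusps are dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonuniform}]
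Suppose that $M$ computes $\Lambda_z$ for all $z\in\partial\mathcal B$. Take $z_0$,
$n$ and $p$ as in Lemma \ref{pixel}, and run $M$ on $(n,p)$ with an oracle for $z_0$.
It halts after finitely many requests. The answers to these are also valid at some
point of $O_0$ and at some point of $O_1$. The output is wrong at one of these two
points.
\end{proof}

The oracle can be dispensed with when the generators are themselves easy to compute.

\begin{corollary}
Let $\Gamma$ satisfy the hypotheses of Theorem \ref{upper}. Suppose that $m$ digits
of the entries of its generators can be computed in time polynomial in $m$. Then
$\Lambda$ is computable in polynomial time by a machine with no oracle. This holds
in particular for geometrically finite groups with algebraic entries.
\end{corollary}

\begin{proof}
The machine of Theorem \ref{upper} makes polynomially many requests, each of size
$O(n^2)$. Replace each request by the corresponding computation.
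\end{proof}

\begin{remark}
The constants and finite sets built into the machine of Theorem \ref{upper} were
obtained by compactness, and we give no procedure for finding them. Our theorems
also do not determine the complexity for every individual group. In particular, they
do not cover a degenerate end which abuts a cusp but contains no short closed
geodesics. Nor do they cover an end in which the lengths of closed geodesics tend to
zero at a prescribed slow rate.
\end{remark}

\end{document}
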